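# The j-Tree Decomposition Without Low-Stretch Spanning Trees

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mądry showed that the cuts of an undirected graph are approximated by a quickly computable distribution over $j$-trees. As a consequence, cut-based minimization problems reduce to trees in time close to linear. The known proofs start from a low-stretch spanning tree, which is hard to construct, and then restructure it around its overloaded edges.

We give a short proof that needs no low-stretch spanning tree. Plain recursive ball carving yields a shallow tree whose edges stand for paths of the graph. This tree becomes a $j$-tree once the ancestors of the overloaded edges are made the core and each path is stopped where it first meets the core.

The resulting proof of the decomposition theorem is self-contained. Its algorithm is deterministic, is built on Dijkstra's algorithm, and achieves quality $O(\log n\log\log n)$. We also derive Mądry's sampling and reduction theorems, for which cut sparsification is the only result we cite.

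## 1 Introduction

Let $G=(V,E,u)$ be an undirected graph with edge capacities. Following Mądry [16], call a minimization problem *cut-based* if each instance $P$ asks for a cut $C$ minimizing

$$u(C)\,f_P(C). \tag{1}$$

Here $u(C)$ is the capacity of the cut, and $f_P\ge 0$ does not depend on the edges of $G$. Sparsest cut, with uniform or general demands, and balanced separator have this form.

Mądry proved that every such problem reduces to a few instances on trees, in time close to linear and with a poly-logarithmic loss. The reduction rests on a decomposition of $G$ into *$j$-trees*, which are forests attached to a core of at most $j$ vertices. This paper gives an elementary proof of the decomposition theorem and of the reduction.

### 1.1 Previous Work on Cut-based Decompositions

Räcke [17] approximated every graph within $O(\log n)$ by a convex combination of trees whose edges are mapped to paths of the graph. His algorithm computes $\widetilde O(m)$ metric tree embeddings [11]. Mądry [16] reduced the number of rounds to any prescribed $t$ by allowing a core of size about $m/t$.

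A round of Mądry's algorithm begins with a low-stretch spanning tree [1] of an auxiliary multigraph. A bucketing argument selects the tree edges to delete. The resulting graph is turned into an "almost-$j$-tree", and then into a $j$-tree by processing its vertices of degree one and two. The rounds are combined by a packing algorithm with variable step sizes.

Single trees that approximate all cuts can now be built in nearly-linear time, following Räcke, Shah, and Täubig [18]. These constructions use approximate maximum flows and lose a higher power of $\log n$, so they do not imply the decomposition theorem.

### 1.2 Later Versions of the Construction

The construction has been adapted to oblivious routing [15], to distributed algorithms [12], and to dynamic graphs [7]. Sherman [20] removed its dependence on the capacity ratio by mixing inverse capacities into the edge lengths.

The simplest version we know is due to Goranci, Henzinger, Kiss, Momeni, and Zöcklein [13]. They delete the most congested tree edges outright, after which standard multiplicative weights suffice. They then pass from the forest to a $j$-tree in one step, using the branch-free root sets of [8].

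All these versions need a low-stretch spanning tree. The nearly-linear time constructions with stretch $\log^{1+o(1)}n$, namely [1] and the petal decomposition [2], are substantial results in their own right. Two recent alternatives cannot take their place. The perturbed shortest-path trees of [9] have a stretch bound of $O(\log^5 n)$, and the $O(\log n)$-stretch construction of [14] does not run in nearly-linear time.

### 1.3 Our Contribution

We prove the decomposition, sampling, and reduction theorems [16, Theorems 3.6, 3.7, and 4.1], with bounds at least as good as those stated there. Two ingredients of the earlier proofs disappear. One is the low-stretch spanning tree theorem. The other is the treatment of branching vertices and of the tree paths between core vertices. Figure 1 compares the proofs.

| | Mądry [16] | Goranci et al. [13] | This paper |
|---|---|---|---|
| Starting tree | low-stretch spanning tree (cited) | low-stretch spanning tree (cited) | ball carving (proved here) |
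| Overloaded edges | bucketing | most congested edges | one threshold |
| From tree to $j$-tree | two intermediate graphs | branch-free root sets | ancestors become roots |
| Averaging | variable-step packing | multiplicative weights | multiplicative weights (proved here) |

*Figure 1: Ingredients of three proofs of the decomposition theorem.*

Our decomposition keeps the factor $\log U$ of the original statement, where $U$ is the capacity ratio. We do not recover Sherman's removal of this factor.

### 1.4 Overview of Our Techniques

Spanning trees are convenient because an overloaded edge of $G$ is a single tree edge, and deleting it creates only one new component. When tree edges stand for paths, as in [17], one overloaded edge may lie on almost all of the paths. Deleting the corresponding tree edges would shatter the tree.

Our observation is that two cheap properties remove this obstacle. The tree should be *shallow*, with depth at most $\log n$. It should also be *local*: the path from a vertex to its parent should visit only descendants of that parent.

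Put the endpoints of the overloaded edges into the core, together with all their ancestors. Shallowness keeps the core small. Now stop every path at its first core vertex, so that no overloaded edge is used. By locality, this affects only the paths that already ended in the core. Every vertex outside the core therefore keeps exactly the same descendants, and no tree capacity changes. This is Lemma 5.3. Ball carving gives locality automatically, and union by size gives shallowness.

The other ideas are borrowed. Lemma 5.4 is a two-sided form of Seymour's region growing [19] (see also [10]). Bartal [4] and Charikar et al. [6] used that technique to obtain non-spanning trees of stretch $O(\log n\log\log n)$. The link between stretch and congestion is Räcke's [17]. Building a $j$-tree directly from a rooted forest, and running multiplicative weights [3] with bounded width, follow [8, 13]. The mixing of lengths, and analyzing the recursion in expectation, appear in [20]. The recursion and its schedule of core sizes are Mądry's.

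### 1.5 Outline of the Paper

Section 2 fixes notation. Section 3 states the decomposition and sampling theorems, and Section 4 deduces the reduction. The two theorems are proved in Sections 5 and 6.

## 2 Preliminaries

The graph $G=(V,E,u)$ is simple and connected, with $n\ge2$ vertices, $m$ edges, and positive capacities. Its *capacity ratio* is $U=\max_{e,e'}u(e)/u(e')$. The subgraph induced by $X\subseteq V$ is $G[X]$.

For disjoint vertex sets $S$ and $S'$, let $u(S,S')$ be the total capacity of the edges between them. A *cut* is a set $\emptyset\ne C\subsetneq V$, and its capacity is $u(C)=u(C,V\setminus C)$. For another graph $H$ on $V$ or on a subset of $V$, we write $u_H(C)$ for the total capacity of its edges with exactly one endpoint in $C$.

Logarithms are binary, and inside asymptotic bounds they are read as at least $1$. The notation $\widetilde O$ hides powers of $\log n$. As in [16], operations on numbers have unit cost. In a rooted forest, each vertex counts as its own ancestor and descendant.

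### 2.1 Embeddability

**Definition 2.1.** *An* embedding *$f$ of a graph $H$ into a graph $H'$ on the same vertices routes, for each edge $xy$ of $H$, a flow of value $u_H(xy)$ from $x$ to $y$ in $H'$. The total flow on an edge $e$ of $H'$ is denoted $|f(e)|$. We call $H$* embeddable *into $H'$ if some embedding has $|f(e)|\le u_{H'}(e)$ for all $e$.*

### 2.2 Graph Sparsification

The following theorem of Benczúr and Karger, with sampling parameter $\Theta(\log n)$, is used only in Section 6.

**Theorem 2.2** ([5]). *Given a graph $K$ with $n'\le n$ vertices and $m'$ edges, one can compute in time $\widetilde O(m')$ a random reweighted subgraph $\widetilde K$ with the following property. With probability at least $1-n^{-3}$, it has $O(n'\log n)$ edges and $u_K(C)\le u_{\widetilde K}(C)\le 2u_K(C)$ for all cuts $C$.*

To *sparsify* $K$ means to apply this theorem and then raise each surviving edge to at least its capacity in $K$. This changes the factor $2$ to at most $3$.

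## 3 Graph Decompositions and Cut-based Problems

We recall the notions of [16].

**Definition 3.1.** *Let $\mathcal G$ be a family of graphs on $V$. An $(\alpha,\mathcal G)$-*decomposition *of $G$ consists of graphs $G_i\in\mathcal G$ and positive coefficients $\lambda_i$ with sum $1$, such that:*

*(a) $G$ is embeddable into every $G_i$;*

*(b) there are embeddings $f_i$ of $G_i$ into $G$ with $\sum_i\lambda_i|f_i(e)|\le\alpha u(e)$ for all $e\in E$.*

*The decomposition is $t$-*sparse *if it has at most $t$ graphs.*

A flow between the two sides of a cut must cross the cut. This gives the following fact.

**Fact 3.2.** *In an $(\alpha,\mathcal G)$-decomposition, every cut $C$ satisfies $u_{G_i}(C)\ge u(C)$ for all $i$, and $\sum_i\lambda_iu_{G_i}(C)\le\alpha u(C)$.*

**Definition 3.3.** *Random graphs $\{G_i\}_i$ on $V$ $\alpha$-*preserve the cuts of $G$ with probability *$p$ if the following holds for every cut $C$. Always $u_{G_i}(C)\ge u(C)$ for all $i$, and with probability at least $p$ some $i$ has $u_{G_i}(C)\le\alpha u(C)$.*

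### 3.1 Finding a Decomposition Quickly

A *$j$-tree* is a connected graph made of two parts. The *envelope* is a rooted forest on all the vertices, with at most $j$ roots. The *core* is an arbitrary graph on the roots. Thus a $1$-tree is a tree, and $G$ itself is an $n$-tree. Let $\mathcal G_V[j]$ be the family of $\max\{1,j\}$-trees on $V$.

The first theorem is [16, Theorem 3.6], with the logarithmic factors made explicit.

**Theorem 3.4.** *For every $G$ and $t\ge1$, a deterministic algorithm finds in time $O(tm\log^2n)$ a $t$-sparse $(\beta,\mathcal G_V[j])$-decomposition of $G$, where*

$$\beta=O(\log n\log\log n),\qquad j=O\!\left(\frac{m\log U}{t}\,\log^2n\,\log\log n\right).$$

*Each graph in the decomposition has capacity ratio at most $mU$.*

Applying it repeatedly to the core gives the second theorem.

**Theorem 3.5.** *For every $G$, every $0\le l\le1$, and every integer $k\ge1$, one can find in time*

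$$\widetilde O\!\left(m+n^{1+\frac{1-l}{2^k-1}}\log U\right)$$

*a collection of $\lceil2\log n\rceil$ random $n^l$-trees that $(\log^{(1+o(1))k}n)$-preserve the cuts of $G$ with probability $1-n^{-2}$. Each of them has capacity ratio at most $mU$.*

This implies [16, Theorem 3.7], which allows $2^{k+1}\ln n$ graphs, capacity ratio $n^{(2+o(1))k}U$, and an extra factor $2^k$ in the second term of the running time.

## 4 Application to Cut-based Problems

The reduction [16, Theorem 4.1] follows as in the original paper.

**Theorem 4.1.** *Let $\{G_i\}_i$ be the collection from Theorem 3.5. Fix $\alpha\ge1$ and an instance $P$ of a cut-based problem. With probability at least $1-n^{-2}$ the following holds. If each $C_i$ is an $\alpha$-optimal solution of $P$ on $G_i$, then some $C_i$ is $(\alpha\log^{(1+o(1))k}n)$-optimal on $G$.*

*Proof:* Let $C^*$ minimize (1) on $G$. With the stated probability, some $i$ has $u_{G_i}(C^*)\le(\log^{(1+o(1))k}n)\,u(C^*)$. For this $i$,

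$$u(C_i)f_P(C_i)\le u_{G_i}(C_i)f_P(C_i)\le\alpha\,u_{G_i}(C^*)f_P(C^*)\le\alpha(\log^{(1+o(1))k}n)\,u(C^*)f_P(C^*).\qquad∎$$

For $l=0$ the graphs $G_i$ are trees. The algorithms of [16] for sparsest cut and balanced separator use the decomposition only through this theorem.

## 5 Proof of Theorem 3.4

We first attach a $j$-tree to any rooted forest. Next we show how to prune a local tree into a good forest, and how to build such a tree. Finally, we average over several trees. Throughout, the edges of a tree or forest on $V$ need not be edges of $G$.

### 5.1 The Graph $G_F$

Let $F$ be a rooted forest on $V$. Write $D_v$ for the set of descendants of $v$, and $r(v)$ for the root above $v$. Define a graph $G_F$ as follows.

- Its envelope is $F$. The edge from a non-root $v$ to its parent has capacity $u(D_v)$.
- Each edge $xy\in E$ with $r(x)\ne r(y)$ contributes $u(xy)$ to the capacity of the core edge $r(x)r(y)$.

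**Fact 5.1.** *The graph $G$ is embeddable into $G_F$. If $F$ has at most $j$ roots, then $G_F$ is a $j$-tree. It has capacity ratio at most $mU$ and can be computed in time $O(m\log n)$.*

*Proof:* If $r(x)=r(y)$, route the edge $xy$ inside $F$. Otherwise route it up to $r(x)$, across the core edge, and down to $y$. In both cases the forest edge above $v$ is used exactly when $D_v$ separates $x$ from $y$. So every edge of $G_F$ carries exactly its capacity. In particular, $G_F$ is connected.

Each capacity of $G_F$ is a sum of between $1$ and $m$ capacities of $G$, which bounds the ratio. To compute all the values $u(D_v)$, place $u(xy)$ at $x$ and at $y$ for each edge $xy$, place $-2u(xy)$ at their lowest common ancestor if there is one, and take subtree sums. ∎

### 5.2 Pruning a Local Tree

**Definition 5.2.** *A* local tree *is a rooted tree $T$ on $V$ in which each non-root $v$ is given a path $P_v$ of $G$. This path leads from $v$ to its parent $p(v)$ and visits only descendants of $p(v)$. The* congestion *of an edge $e\in E$ is*

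$$\mathrm{cong}(e)=\frac1{u(e)}\sum_{v:\ e\in P_v}u(D_v).$$

The next lemma is the central step. It cancels the congestion of any chosen edges, at the price of $O(\log n)$ roots for each.

**Lemma 5.3.** *Let $T$ be a local tree of depth at most $\log n$, and let $B\subseteq E$. There are a forest $F$ on $V$ with at most $\max\{1,\,2|B|(1+\log n)\}$ roots and an embedding $f$ of $G_F$ into $G$ such that*

$$\frac{|f(e)|}{u(e)}\le\begin{cases}1&\text{if }e\in B,\\ 1+2\,\mathrm{cong}(e)&\text{if }e\notin B.\end{cases}$$

*Proof:* Let $R$ consist of the root of $T$ and all ancestors of endpoints of edges in $B$. Its size obeys the stated bound. For $v\notin R$, let $Q_v$ be the part of $P_v$ up to its first vertex in $R$, or all of $P_v$ if it avoids $R$. No $Q_v$ contains an edge of $B$, because such an edge has both endpoints in $R$. Define $F$ by making the last vertex of $Q_v$ the parent of $v$.

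Let $v\notin R$. If $p(v)\in R$, the new parent of $v$ is also in $R$. If $p(v)\notin R$, then no descendant of $p(v)$ is in $R$. By locality $Q_v=P_v$, and so $v$ keeps its parent. Hence $F$ is a forest with root set $R$, and each $v\notin R$ has the same set $D_v$ in $F$ as in $T$.

To embed $G_F$, route the forest edge above $v$ along $Q_v$. Route the contribution of $xy$ to a core edge from $r(x)$ down to $x$ along the paths $Q_v$, then across $xy$, and then up to $r(y)$ in the same way.

This contribution uses $Q_v$ only if $D_v$ contains exactly one of $x$ and $y$. So $Q_v$ carries $u(D_v)$ for its own forest edge, and at most $u(D_v)$ for the whole core. Therefore

$$|f(e)|\le u(e)+2\sum_{v\notin R:\ e\in Q_v}u(D_v).$$

The sum is empty if $e\in B$, and it is always at most $u(e)\,\mathrm{cong}(e)$. ∎

### 5.3 Constructing a Local Tree

Fix edge weights $w(e)\ge1$ with total $2m$. We want a shallow local tree for which $\sum_ew(e)\,\mathrm{cong}(e)$ is small.

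Give each edge the length $\mathrm{len}(e)=w(e)/u(e)$. All distances below refer to these lengths. For $S\subseteq V$, put

$$\mathrm{vol}(S)=\sum_{v\in S}\sum_{e\ni v}w(e).$$

Every nonempty set has volume between $1$ and $4m$. Let $\gamma=4\sum_{1\le i\le\log4m}1/i=O(\log\log n)$.

**Lemma 5.4.** *Let $x\in Y\subseteq V$ and $\rho>0$. Some ball $S$ of $G[Y]$, with center $x$ and radius at most $\rho$, satisfies*

$$\rho\cdot u(S,Y\setminus S)\le\gamma\,\mu\log\frac{\mathrm{vol}(Y)}{\mu},\qquad\text{where }\mu=\min\{\mathrm{vol}(S),\mathrm{vol}(Y\setminus S)\}. \tag{2}$$

*The right side is read as $0$ when $S=Y$.*

*Proof:* Let $S_z$ be the ball of radius $z$, let $c_z=u(S_z,Y\setminus S_z)$, and let $\mu_z$ be the corresponding value of $\mu$. Suppose that (2) fails for all $z\in[0,\rho]$. Then $1\le\mu_z\le\mathrm{vol}(Y)/2$ for these $z$. Put $a_i=2^{-i}\,\mathrm{vol}(Y)$, and partition $[0,\rho]$ into the sets

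$$I_i=\{z\in[0,\rho]:\ a_i/2<\mu_z\le a_i\},\qquad1\le i\le\log4m.$$

Fix $i$. The balls are nested, so those of volume at most $a_i$ have a union of volume at most $a_i$. The same holds for their complements in $Y$. Every edge of $G[Y]$ that is cut at a radius in $I_i$ touches one of these two unions. These edges therefore have total weight at most $2a_i$.

An edge $e$ is cut only for radii in an interval of length at most $\mathrm{len}(e)$, and $u(e)\,\mathrm{len}(e)=w(e)$. Hence $\int_{I_i}c_z\,dz\le2a_i$.

On the other hand, the failure of (2) gives $c_z>\gamma a_ii/(2\rho)$ on $I_i$. So $I_i$ has measure less than $4\rho/(\gamma i)$. Summing over $i$ gives $\rho<\rho$, a contradiction. ∎

The procedure in Figure 2 carves out such balls recursively and joins their trees by size.

> **Procedure** Tree$(X,\Delta)$
>
> **Input:** a set $X\subseteq V$ such that $G[X]$ has diameter at most $\Delta$
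>
> **Output:** a rooted tree on $X$, with its paths $P_v$
>
> 1. If $|X|=1$, return the one-vertex tree.
> 2. Set $Y\leftarrow X$. While $Y\ne\emptyset$, take a ball $S$ from Lemma 5.4, with any center and $\rho=\Delta/4$, and remove it from $Y$.
> 3. Call Tree$(S,\Delta/2)$ for each of these balls.
> 4. Let $p$ be the root returned for a ball with the most vertices. Make every other returned root $v$ a child of $p$. Take $P_v$ from one shortest-path tree of $G[X]$ rooted at $p$.

*Figure 2: Procedure* Tree$(X,\Delta)$.

The calls in Step 3 are valid. A ball contains the shortest paths to its center, so $G[S]$ has diameter at most $\Delta/2$.

**Lemma 5.5.** *The call* Tree$(V,\,n\max_e\mathrm{len}(e))$ *takes time $O(m\log n\log(nU))$. It returns a local tree $T$ of depth at most $\log n$ with*

$$\sum_ew(e)\,\mathrm{cong}(e)\le\sigma m,\qquad\text{where }\sigma=64\gamma\log4m=O(\log n\log\log n). \tag{3}$$

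*Proof:* *Shape.* The paths chosen in Step 4 lie in $X$, and all of $X$ descends from $p$. So $T$ is local. Step 4 increases the depth of a vertex only if its ball has at most $|X|/2$ vertices. This happens at most $\log n$ times to each vertex.

*Congestion.* Give the tree edge above $v$ the length of $P_v$, and let $d_T$ be the resulting distance. The tree path from $x$ to $y$ uses this edge exactly when $D_v$ separates them. Thus

$$\sum_ew(e)\,\mathrm{cong}(e)=\sum_v\mathrm{len}(P_v)\,u(D_v)=\sum_{xy\in E}u(xy)\,d_T(x,y).$$

In the output of Tree$(X,\Delta)$, every vertex is within distance $\Delta+\Delta/2+\dots\le2\Delta$ of the root. Each edge $xy$ is cut by exactly one split $(S,Y\setminus S)$ in Step 2 of some call, and for that call $d_T(x,y)\le4\Delta=16\rho$. By (2), the sum above is at most

$$16\gamma\sum_{\text{splits}}\mathrm{vol}(Z)\log\frac{\mathrm{vol}(Y)}{\mathrm{vol}(Z)},$$

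where $Z$ is the side of smaller volume and splits with an empty side are omitted.

Charge $\mathrm{vol}(\{v\})\log(\mathrm{vol}(Y)/\mathrm{vol}(Z))$ to each $v\in Z$. The successive splits shrink the set containing $v$ from $V$ to $\{v\}$. So the logarithms charged to $v$ are terms of a telescoping sum of nonnegative terms, and they total at most $\log4m$. All charges together are at most $4m\log4m$, which proves (3).

*Time.* To find a ball, run Dijkstra's algorithm from its center in $G[Y]$, maintain the volumes and the cut capacity, and stop at the first ball that satisfies (2). This scans only edges incident to that ball. Step 4 is one more run of Dijkstra's algorithm. Calls at the same recursion level have disjoint sets $X$, so a level costs $O(m\log n)$.

A call with $|X|\ge2$ has $\Delta\ge\min_e\mathrm{len}(e)$, and any two lengths differ by a factor of at most $2mU$. Hence there are $O(\log(nU))$ levels. ∎

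### 5.4 Obtaining the Decomposition

*Proof of Theorem 3.4:* If $t<\log2U$, return $G$ itself. It is an $n$-tree, and $n\le2m<2m\log(2U)/t$.

Otherwise let $s=\lfloor t/\log2U\rfloor$. Keep a multiplier $y(e)$ for each edge, initially $1$, and write $\Phi=\sum_ey(e)$. Perform the following round $s$ times.

1. Build the tree of Lemma 5.5 for the weights $w(e)=1+m\,y(e)/\Phi$.
2. Apply Lemma 5.3 with $B=\{e:\mathrm{cong}(e)>s\}$, and output $G_F$ with coefficient $1/s$.
3. For each $e\notin B$, multiply $y(e)$ by $1+\mathrm{cong}(e)/s$.

With these weights, (3) yields two inequalities:

$$\sum_e\mathrm{cong}(e)\le\sigma m,\qquad\sum_ey(e)\,\mathrm{cong}(e)\le\sigma\Phi.$$

The first gives $|B|\le\sigma m/s$. So $G_F\in\mathcal G_V[j]$ for $j=2(1+\log n)\sigma m/s$, which has the claimed order. By Fact 5.1, $G$ is embeddable into $G_F$, and $G_F$ has capacity ratio at most $mU$.

The second shows that a round multiplies $\Phi$ by at most $1+\sigma/s$. At the end, therefore, $\Phi\le m\exp(\sigma)$. Fix an edge $e$, and let $A$ be the sum of $\mathrm{cong}(e)/s$ over the rounds in which $e\notin B$. Since $2^z\le1+z$ for $z\in[0,1]$, the final multiplier satisfies

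$$2^A\le y(e)\le m\exp(\sigma).$$

By Lemma 5.3, the embeddings $f_1,\dots,f_s$ from the $s$ rounds satisfy

$$\frac1s\sum_{i=1}^s\frac{|f_i(e)|}{u(e)}\le1+2A\le1+2\log m+3\sigma=O(\log n\log\log n).$$

It remains to bound the time. We store the paths $P_v$ implicitly, as the shortest-path trees from Step 4 of Figure 2. These have total size $O(n\log(nU))$. After computing the values $u(D_v)$ by Fact 5.1, we obtain all congestions by subtree sums in the stored trees. One top-down pass through each stored tree finds the last vertices of the paths $Q_v$. A round thus costs $O(m\log n\log(nU))$, and the $s$ rounds cost $O(tm\log^2n)$. ∎

## 6 Proof of Theorem 3.5

We grow a forest in $k$ steps, each of which shrinks the core. The analysis uses the fact that $G_F$ has the smallest cuts possible for its envelope.

**Lemma 6.1.** *Let $J$ be a $j$-tree on $V$ whose envelope is the rooted forest $F$. If $u_J(C)\ge u(C)$ for all cuts $C$, then $u_J(C)\ge u_{G_F}(C)$ for all cuts $C$.*

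*Proof:* We compare the envelopes and the cores separately. The forest edge above $v$ is the only edge of $J$ leaving $D_v$, so its capacity is at least $u(D_v)$. For a set $A$ of roots, the core edges of $J$ leaving $A$ have total capacity $u_J(r^{-1}(A))\ge u(r^{-1}(A))$. The right side is the capacity leaving $A$ in the core of $G_F$. ∎

*Proof of Theorem 3.5:* We may assume $k\le\lceil\log n\rceil$. For $k=\lceil\log n\rceil$ we already have $n^{1/(2^k-1)}\le2$, so this case implies the theorem for all larger $k$. Put

$$\tau=n^{\frac{1-l}{2^k-1}},\qquad n_i=n/\tau^{2^i-1}.$$

Then $n_0=n$, $n_k=n^l$, and $n_{i-1}^2/n_i=n\tau$.

One *run* starts from the edgeless forest $F_0$, for which $G_{F_0}=G$. For $i=1,\dots,k$, let $K$ be the core of $G_{F_{i-1}}$, which is connected. If $K$ is a single vertex, put $F_i=F_{i-1}$. Otherwise do the following.

1. Sparsify $K$.
2. Decompose the result by Theorem 3.4, with $t$ just large enough to guarantee $n_i$-trees.
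3. Draw one graph $H$ of the decomposition according to the coefficients. Let $F_i$ be the union of $F_{i-1}$ and the envelope of $H$, with the roots of $H$ as its roots.

The run returns $G_{F_k}$.

*Time.* Building and sparsifying $K$ takes time $\widetilde O(m)$. A successful sparsifier has $O(n_{i-1}\log n)$ edges. Its capacities lie between $\min_eu(e)$ and $3\sum_eu(e)$, so its capacity ratio is at most $3mU$. Hence $t=\widetilde O(n_{i-1}\log U/n_i)$ suffices, and the decomposition takes time

$$\widetilde O(n_{i-1}^2\log U/n_i)=\widetilde O(n\tau\log U).$$

A run therefore takes time $\widetilde O(m+n\tau\log U)$. If a failed sparsifier is disconnected or causes this budget to be exceeded, we stop and return $G_F$ for a star $F$ on $V$. In every case, Fact 5.1 shows that the output is an $n^l$-tree of capacity ratio at most $mU$, in which no cut is smaller than in $G$.

*Quality.* Fix a cut $C$. Consider an idealized run, with no time limit, in which each failed sparsifier is replaced by $K$ itself. It agrees with the actual run except with probability $kn^{-3}\le1/4$.

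In step $i$ of the idealized run, let $J$ be $G_{F_{i-1}}$ with its core replaced by $H$. The envelope of $J$ is $F_i$. By Fact 3.2 and the sparsifier guarantee, no cut is smaller in $J$ than in $G_{F_{i-1}}$, and hence none is smaller than in $G$. Lemma 6.1 and the upper bounds in the same two statements give

$$\mathbb E\big[u_{G_{F_i}}(C)\mid F_{i-1}\big]\le\mathbb E\big[u_J(C)\mid F_{i-1}\big]\le3\beta\,u_{G_{F_{i-1}}}(C).$$

So the expected capacity of $C$ in the idealized output is at most $(3\beta)^ku(C)$. By Markov's inequality, this capacity exceeds $4(3\beta)^ku(C)$ with probability at most $1/4$. In an actual run, it does so with probability at most $1/2$.

Now perform $\lceil2\log n\rceil$ independent runs. The probability that all of them exceed this bound is at most $n^{-2}$. Since $4(3\beta)^k=\log^{(1+o(1))k}n$, the proof is complete. ∎
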